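\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\title{Fully Dynamic $(1+\eps)$-Approximate Sparsest Cut on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sparsest cut and the minimum quotient cut (edge expansion) of a weighted planar graph whose edges are inserted, deleted and reweighted. For all constants $\eps,\delta>0$, we maintain a $(1+\eps)$-approximation of both values in $O(n^{\delta})$ expected amortized time per update, against an oblivious adversary. Earlier data structures with such update times, designed for general graphs, lose at least a polylogarithmic factor.

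The main tool is a dynamic emulator for planar graphs whose edges carry a length and a label from a cyclic group. It approximately preserves the length and the label of every walk. The emulator is not planar, but its nonplanar part is confined to small blocks in which all edge lengths are comparable, and this suffices to apply the construction to its own output.
\end{abstract}

\section{Introduction}

The sparsest cut problem asks how cheaply a graph can be split, relative to the size of the two sides. It underlies divide-and-conquer algorithms, clustering and the measurement of network bottlenecks. Let $G$ have edge capacities and vertex weights $w$ of total $W$, and let $\capa(S)$ be the capacity of the edges leaving $S$. The \emph{minimum quotient cut} and \emph{sparsest cut} values are
\[
q(G)=\min_{\emptyset\ne S\subsetneq V}\frac{\capa(S)}{\min\{w(S),W-w(S)\}},
\qquad
s(G)=\min_{\emptyset\ne S\subsetneq V}\frac{\capa(S)}{w(S)\,(W-w(S))}.
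\]
For unit weights these are the edge expansion and the uniform sparsest cut. On planar graphs with polynomially bounded weights, they can be computed in polynomial time~\cite{PP93,Pat13}. Exact computation needs almost quadratic time under the $(\min,+)$-convolution conjecture~\cite{ACK20}, so fast algorithms are expected to approximate.

We work in the \emph{fully dynamic} setting. The input is a simple connected plane graph with fixed vertex weights, and there are two kinds of operations.
\begin{itemize}
\item \underline{Updates:} change a capacity, insert an edge across a given face, or delete an edge that is not a bridge. Capacities may be zero, so bridges can also be switched off.
\item \underline{Queries:} report estimates of $q(G)$ and $s(G)$.
\end{itemize}

The known dynamic algorithms with small update time approximate all cuts of a general graph by tree-like graphs. They achieve ratio $n^{o(1)}$ in $n^{o(1)}$ time~\cite{GRST21}, or a polylogarithmic ratio in $O(n^{0.001})$ time~\cite{GHKMZ26}. On planar graphs, ratio $1+\eps$ is available for distances~\cite{FGPP24} and for minimum $s$-$t$ cuts~\cite{FGMPP26}. Both results compress the graph with respect to a few terminals, whereas the sparsity of a cut depends on which side \emph{every} vertex lies on. This leaves the following question.

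\begin{center}
\emph{Can the sparsest cut of a planar graph be maintained to arbitrary accuracy\\ with update time an arbitrarily small power of $n$?}
\end{center}

We show that it can.

\begin{theorem}\label{thm:main}
Fix constants $\eps,\delta,c>0$. Let $G$ be a dynamic plane graph on $n$ vertices with integer capacities in $[0,n^c]$ and fixed integer vertex weights in $[1,n^c]$. There is a randomized data structure with expected preprocessing time $O(n^{1+\delta})$, expected amortized update time $O(n^\delta)$ and constant query time that reports $(1+\eps)$-approximations of $q(G)$ and $s(G)$. Each answer is correct with high probability against an oblivious adversary.
\end{theorem}

\begin{remark}
The theorem concerns the value of the cut. Since the vertex weights are fixed, it does not cover conductance, where they are the current degrees. The hidden constants grow very quickly with $1/\eps$ and $1/\delta$.
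\end{remark}

\paragraph{The Underlying Cycle Problem.}
Theorem~\ref{thm:main} follows from a statement about cycles. Give every edge a length $\ell$ and a label $a\in\Z_W$ that changes sign when the edge is traversed backwards. Let $|a|$ be the distance from $a$ to $0$ in $\Z_W$, and let $\psi(a)$ be either $|a|$ or $|a|(1-|a|/W)$.

\begin{theorem}\label{thm:cycle}
Fix constants $\eps,\delta,c>0$ and let $W\le n^c$. Consider a plane graph of size $O(n)$ and maximum degree $4$, with lengths in $[1,n^c]$ and labels in $\Z_W$, under insertions and deletions of edges and isolated vertices that respect the embedding. With the guarantees of Theorem~\ref{thm:main}, one can maintain a number between $(1-\eps)\kappa$ and $\kappa$, where $\kappa$ is the maximum of $\psi(a(C))/\ell(C)$ over all cycles $C$.
\end{theorem}

When $\psi(a)=|a|$ and $W$ is large compared with the labels, this is the undirected minimum-ratio cycle problem. Approximate dynamic versions of that problem, with ratio $n^{o(1)}$, drive the almost-linear-time flow algorithms~\cite{CKLPPS22}.

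\subsection{Related Works}

\paragraph{Static Planar Sparsest Cut.}
Park and Phillips~\cite{PP93} introduced dual edge labels that sum to the weight enclosed by a cycle, and our reduction uses them. Rao~\cite{Rao92} gave a $3.5$-approximation for the minimum quotient cut in nearly quadratic time. Abboud, Cohen-Addad and Klein~\cite{ACK20} obtained a constant ratio in near-linear time.

\paragraph{Dynamic Planar Emulators.}
Filtser, Goranci, Patel and Probst Gutenberg~\cite{FGPP24} maintain the distance emulator of Chang, Krauthgamer and Tan~\cite{CKT22} dynamically, and stack such emulators into a hierarchy. The work closest to ours is by Filtser, Goranci, Momeni, Patel and Probst Gutenberg~\cite{FGMPP26}. They show that detours through portals preserve the parity with which a path winds around each of a constant number of faces, and deduce dynamic minimum $s$-$t$ cuts. We need a weighted winding number around all faces at once, and use a different emulator. Hierarchies of periodically rebuilt vertex sparsifiers are a standard tool~\cite{CGHPS20,FGPP24}.

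\paragraph{Embeddings into Low Treewidth.}
Cohen-Addad, Le, Pilipczuk and Pilipczuk~\cite{CLPP23} embed planar metrics into polylogarithmic treewidth with expected distortion $1+\eps$; see~\cite{Le26} for the bound $O(\eps^{-1}\log n)$. Our decomposition follows the same outline of random separators and detours through portals. It has much larger width, but it preserves planarity and labels, and it can be repaired after deletions.

\section{Technical Overview}

In the dual of $G$, a cut becomes a cycle whose length is the capacity of the cut and whose label is the enclosed weight modulo $W$. We therefore need to compress a plane graph while preserving both the lengths and the labels of walks.

\subsection{Static Decomposition}

Put $B=n^\gamma$ for a small constant $\gamma$. Consider a graph of radius $\rho$. We choose $O(B)$ short paths that cut it into parts smaller by a factor of about $B$, and take the ball of radius $r\ll\rho$ around these paths. The ball is divided into \emph{districts} of radius $\rho/B$, and the rest of the graph into \emph{outer pieces} of small size. Either the radius or the size drops polynomially, so the recursion has constant depth.

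A district and an outer piece may be joined by many edges. We detach consecutive such edges from the district and attach them to a new path, called a \emph{fence}. A single \emph{gate} connects the fence to the district. A walk now makes a detour of length $O(r)$ through the gate, and the fence is labeled so that the detour leaves the label unchanged. We draw $\log r$ uniformly from an interval of length $\log B$, which makes the expected cost of the detours an $O(1/\log B)$ fraction of the length of any walk.

Every piece then communicates with the rest through $B^{O(1)}$ ports, and can be replaced by a table of port-to-port walks.

\subsection{Dynamic Sparsest Cut}

A deletion can destroy the connections that a fence stands for. We arrange that each edge serves only $O(\log n)$ gaps between consecutive fence vertices. We break the fences at those gaps, open new gates, and expand the affected pieces. After $k$ updates this gives an emulator of size $kB^{O(1)}$.

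To reach small update time we must run the same structure on the emulator, whose tables are not planar. We therefore accompany each table by a small planar graph that realizes the true distances between its ports. Table entries become \emph{chords} of this graph. The next decomposition looks only at the planar part. If it cuts the path under a chord, we replace the chord by a loop of the same effect followed by the path, which can triple its length. But all edge lengths under one table are comparable, so the table is at serious risk only when $r$ falls in a narrow range. This is unlikely when the next level uses a much larger $\gamma$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is sufficiently large. Constants in $O(\cdot)$ may depend on all constant parameters, except that the exponent in $B^{O(1)}$ is always absolute. Arithmetic on real numbers has unit cost.

\paragraph{Labels.}
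Both choices of $\psi$ are concave nondecreasing functions of $|a|\le W/2$ that vanish at $0$. Hence
\[
\psi(-a)=\psi(a),\qquad \psi(a+b)\le\psi(a)+\psi(b),\qquad |a|/2\le\psi(a)\le|a|.
\]

\paragraph{Networks.}
A \emph{network} is a plane multigraph of maximum degree $4$ without self-loops, together with a set of \emph{chords}. Chords join pairs of vertices and are not drawn. A chord with equal ends is a \emph{loop}. Edges and chords are called \emph{items}, and each item has a positive length and an antisymmetric label. Walks may use all items, but distances, degrees, faces and connectivity refer to edges only. We write
\[
\val(X)=\max_C\ \psi(a(C))/\ell(C),
\]
where $C$ ranges over the nontrivial closed walks of $X$. By subadditivity, a positive maximum is attained by a simple cycle, which may be a loop.

\begin{definition}[Tame network]\label{def:tame}
A network is \emph{$K$-tame} if its vertices are partitioned into connected \emph{blocks}, each with at most $K$ vertices and $K$ chords, so that no chord joins different blocks. A block with one vertex is \emph{trivial}. Every nontrivial block has a \emph{scale} $\omega>0$, and:
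\begin{enumerate}[label=(\roman*)]
\item every edge with an end in the block has length at least $\omega$, and the edges inside it have total length at most $K\omega$;
\item every chord has a \emph{route}, a path of edges inside the block that joins its ends and is no longer than the chord;
\item no edge joins it to another nontrivial block.
\end{enumerate}
\end{definition}

\paragraph{Instances.}
An \emph{instance} is a network with a set of \emph{terminals} and some \emph{slots}, which are positions in the rotations at terminals. A \emph{context} is a plane network obtained by adding vertices and edges that attach to the instance only in slots.

Let $X$ be a tame network with some leaves designated as \emph{ports}. An edge set $E$ is \emph{closed} if, whenever a nontrivial block contains an end of an edge of $E$, all edges with an end in that block belong to $E$. By (iii), closing a single edge adds at most $4K$ edges. For closed $E$, the instance $X\setminus E$ is obtained by removing $E$ and all chords at ends of edges of $E$. Its terminals are the ports and the ends of edges of $E$. Its slots are the corners at ports and the positions vacated by $E$. A terminal with no edges left accepts new edges in any order.

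\paragraph{Emulators.}
An \emph{archive} is a set of (length, label) pairs, which we treat as additional closed walks. A walk is \emph{short} if it has polynomially many items. We apply only constantly many transformations to a walk, each of which keeps short walks short.

\begin{definition}[Emulator]
A random network $F$ with an archive is a \emph{$\theta$-emulator} of an instance $Y$ if it contains the terminals of $Y$ and satisfies the following.
\begin{enumerate}[label=(E\arabic*)]
\item \underline{Soundness:} Every walk of $F$ between terminals is matched by a walk of $Y$ with the same ends, the same label and no greater length. Every closed walk with nonzero label is matched in the same way by a closed walk of $Y$.
\item \underline{Completeness:} Let $\kappa>0$ be at least $\val(Y)$. For every short walk $P$ of $Y$ between terminals there is a walk $P'$ of $F$ with the same ends such that the \emph{defect}
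\[
\max\{0,\ell(P')-\ell(P)\}+\psi\big(a(P')-a(P)\big)/\kappa
\]
has expectation at most $\theta\,\ell(P)$. The same holds for closed walks $P$, with $P'$ closed.
\item \underline{Planarity:} The edges of $F$ at a terminal take the positions of edges of $Y$, and replacing $Y$ by $F$ keeps every context plane.
\end{enumerate}
\end{definition}

\begin{lemma}[Composition]\label{lem:compose}
Suppose an instance $Z$ contains item-disjoint instances $Y_1,Y_2,\dots$. Suppose each $Y_k$ meets the rest of $Z$, and the terminals of $Z$, only in its own terminals, and that every context of $Z$ is a context of $Y_k$. Then replacing each $Y_k$ by a $\theta$-emulator gives a $\theta$-emulator of $Z$. Moreover, a $\theta'$-emulator of a $\theta$-emulator, built with fresh randomness, is a $((1+\theta)(1+\theta')-1)$-emulator.
\end{lemma}
\begin{proof}
Split a walk at the terminals of the $Y_k$ and treat the parts separately. A closed walk that avoids these terminals lies in one $Y_k$ or outside all of them. Defects are subadditive over parts and over successive replacements, and the length grows by at most the defect. Soundness keeps $\kappa$ an upper bound on all values involved. For planarity, replace the $Y_k$ one at a time.
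\end{proof}

\paragraph{Random Partitions.}
We use the following result of Miller, Peng and Xu~\cite[Lemmas 4.1, 4.3 and 4.4]{MPX13}. It is stated there for unit lengths, but the key Lemma 4.4 concerns arbitrary reals, and the proofs apply unchanged.

\begin{lemma}\label{lem:mpx}
In a graph with edge lengths, give each of a set of centers an independent exponential shift of rate $\beta$. Assign each vertex to the center that minimizes distance minus shift. Every nonempty part contains its center and is spanned by a shortest-path tree from it. An edge $e$ joins different parts with probability $O(\beta\ell(e))$.
\end{lemma}

\section{Static Decomposition}\label{sec:static}

Fix constants $0<\gamma'\le\gamma\le1/100$ and $c$, and put $B=n^\gamma$ and $K=n^{\gamma'}$. The input is a $K$-tame network of size at most $n^{3/2}$, without isolated vertices, and with edge lengths in $[n^{-c},n^c]$.

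\begin{definition}[Cell]
A \emph{cell} of radius $\rho$ is a connected $K$-tame network $X$ with sets of ports and \emph{roots} such that:
\begin{enumerate}[label=(C\arabic*)]
\item the roots lie on a common face, every vertex is within distance $\rho$ of a root, and every edge has length at most $\rho$;
\item every port is a trivial block without loops, and its edge has length $\Omega(\rho/B^3)$;
\item there are $O(B^5)$ ports and roots.
\end{enumerate}
A \emph{base cell} has at most $B^6$ vertices that are not leaves.
\end{definition}

Each component of the input is a cell of radius $n^{c+2}$ with one root and no ports. We split cells recursively until we reach base cells. The constants in (C2) and (C3) grow with the depth, which will be constant.

\subsection{Splitting a Cell}\label{sec:split}

Let $X$ be a cell that is not a base cell. \emph{Virtual} edges are auxiliary curves that serve only to define the split.

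\paragraph{Step 1: The Separator.}
Add a vertex $z$ and join it to the roots by virtual edges. Together with a shortest-path forest grown from the roots, these form a spanning tree. Triangulate by further virtual edges. The non-tree edges form a dual tree of maximum degree $3$~\cite{LT79}. Select $O(B)$ of them whose removal leaves components of $O(|E(X)|/B)$ triangles.

Let $\Sigma$ consist of virtual parallel copies of the selected edges, the tree paths from their ends to $z$, and the virtual edge to one root. Then $\Sigma$ is connected, and each of its faces contains $O(|E(X)|/B+B)$ edges of $X$. The part $S$ of $\Sigma$ that lies in $X$ is a union of $O(B)$ paths of length at most $\rho$.

\paragraph{Step 2: Clusters and Districts.}
Draw $r\in[\rho/B^3,\rho/B^2]$ with density $1/(r\ln B)$, and put $x=27r$. Let $N$ consist of the vertices within distance $r$ of $S$ and the edges of length at most $r$ between them. Along each path of $S$, make the first vertex a center, and then every first vertex that is farther than $r$ along the path from the previous center. There are $O(B^4)$ centers, and in $N$ every vertex is within distance $2r$ of one.

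Apply Lemma~\ref{lem:mpx} to $N$ with rate $4\ln n/r$, and call the parts \emph{clusters}. Contract the clusters, give the remaining edges unit length, and apply the lemma again with all nodes as centers and rate $1/\ln^2n$. The resulting unions of clusters are the \emph{districts}. Keeping $r$ fixed, repeat both partitions until:
\begin{itemize}
\item the first shifts are at most $r$ and the second shifts at most $4\ln^3n$;
\item at most $B^5$ edges of $S\cap N$ join different clusters.
\end{itemize}
The expected number of such edges is $O(B^4\log n)$, so a trial succeeds with probability $1-o(1)$. Each cluster now has a spanning \emph{cluster tree} of depth at most $3r$, and each district has diameter $O(r\log^3n)$. Given $r$, an edge $e$ of $N$ joins different districts with probability $O(\ell(e)/(r\log n))$.

\paragraph{Step 3: The Frame.}
A nontrivial block is \emph{pinned} if it meets $S$ and its scale exceeds $r$. Its vertices on $S$ are centers and are isolated in $N$, so there are $O(B^4)$ pinned blocks. We regard each vertex of a pinned block as a cluster of its own that belongs to no district. An unpinned block of scale greater than $r$ does not meet $N$.

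The \emph{core edges} are the edges of $N$ inside districts. The \emph{frame} $Q$ consists of $z$, the vertices of all clusters, the core edges, the edges inside pinned blocks, the virtual edges of $\Sigma$, and a virtual parallel copy of each edge of $S$ not yet included. It is connected, since every cluster contains a center or belongs to a pinned block. It has $O(B^5)$ clusters and $O(B^5)$ non-core edges. Each of its faces contains $O(|E(X)|/B+B^5)$ edges of $X$.

A \emph{loose end} is an end, at a vertex of $Q$, of an edge of $X$ that is not in $Q$. An edge may have two loose ends.

\paragraph{Step 4: Fences.}
Mark each face of $Q$ that has a non-core edge on its boundary, or a port on its boundary or in its interior. There are $O(B^5)$ marked faces. Contract the cluster trees in $Q$ and take the planar dual. It is connected and has cycle rank $O(B^5)$, because the contracted graph has $O(B^5)$ vertices.

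Repeatedly delete unmarked leaves of this dual, and call what remains the \emph{kernel}. A face is \emph{major} if it is marked or has kernel degree at least $3$, and \emph{minor} otherwise. All leaves of the kernel are marked. Hence the number of major faces and their total kernel degree are $O(B^5)$.

The deleted faces form trees hanging from the kernel. As in the heavy-path decomposition~\cite{ST83}, every face with children in these trees chooses one with the largest subtree. The edges to its other children are \emph{light}. A light edge is a dual bridge next to an unmarked face. So it is a core edge with both ends in one cluster, and we call the cluster-tree path between its ends its \emph{bypass}. Edges of $Q$ that are neither light nor in a cluster tree are \emph{special}. All non-core edges are special. The boundary of a minor face traverses at most three special edges, all of them core edges.

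Cut the boundary walk of each major face at its ports, and remove its special edges. Cut the boundary walk of each minor face at one arbitrary place. For each resulting stretch that passes a loose end, the sequence of its loose ends is a \emph{fence}.

Consider a fence with ends at $u_1,\dots,u_m$ and edges $e_1,\dots,e_m$. For $j<m$, \emph{gap} $j$ is the boundary walk $W_j$ from $u_j$ to $u_{j+1}$. Note that $e_j,W_j,e_{j+1}$ are consecutive on a face of $X$. Let $Z_j$ be $W_j$ with its light edges replaced by their bypasses, and put $\pi_j=a(Z_1\cdots Z_{j-1})$. The \emph{support} of gap $j$ consists of $e_j$, $e_{j+1}$ and the edges of $W_j$ and $Z_j$.

\begin{lemma}\label{lem:fence}
\begin{enumerate}[label=(\alph*)]
\item The major faces have $O(B^5)$ fences in total, and a minor face has at most one.
\item For $i\le j$, there is a $u_i$-$u_j$ walk of length at most $x$ and label $\pi_j-\pi_i$ that uses only core edges from the supports of gaps $i,\dots,j-1$.
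\item Every edge lies in $O(\log n)$ supports.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the bounds on major faces and ports.

For (b), the walk $Z_i\cdots Z_{j-1}$ has at most three edges outside the cluster trees. Replace each maximal subwalk in a cluster tree by the tree path between its ends. This preserves the label and uses no new edge. The result has length at most $4\cdot6r+3r=x$.

For (c), an edge occurs at most twice on face boundaries and has at most two loose ends. Suppose a tree edge $f$ lies on the bypass of a light edge $g$. The cycle formed by $g$ and its bypass separates the faces below $g$ from all others. So one of the two faces next to $f$ is below $g$. A face is below only $O(\log n)$ light edges, and each of those occurs in at most two gaps.
\end{proof}

\paragraph{Step 5: Cutting.}
For each fence, add a path $w_1,\dots,w_m$ whose \emph{fence edges} have length $x/m$ and label $0$. Then do the following for each $j$.
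\begin{itemize}
\item Move the loose end of $e_j$ from $u_j$ to $w_j$. Add $x$ to the length of $e_j$, and add $\pi_j$ to its label in the direction away from $w_j$.
\item In the vacated position at $u_j$, attach an edge to a new leaf $u_j'$, with length $x$ and label $0$. If $u_j$ is in a pinned block of scale $\omega$, use length $x+\omega/K$.
\item Attach an edge from $w_j$ to a new leaf $w_j'$, with length $x$ and label $\pi_j$.
\end{itemize}
The two edges to new leaves are \emph{stubs}. To \emph{open gate $j$} is to identify $u_j'$ with $w_j'$. All this is embedded as follows: $w_j$ subdivides $e_j$ close to $u_j$, the stubs are the two halves of the segment $u_jw_j$, and the fence edge $w_jw_{j+1}$ runs alongside $W_j$.

An unpinned block is \emph{dissolved} if one of its inner edges has a loose end. Its vertices become trivial blocks. Each of its chords is replaced by a loop at one end, whose length and label are those of the chord followed by its route backwards.

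With all gates closed, the network falls into pinned blocks with their stubs, districts with their stubs, and \emph{outer pieces}, each lying in a face of $Q$. The districts and outer pieces are the \emph{children} of $X$. They inherit the ports they contain. We also declare $w_1'$ a port for every fence, and $u_1'$ a port for every fence in a major face.

A minor face with a fence contains exactly one outer piece, whose only port is $w_1'$. We call this child \emph{pendant}. The corresponding leaf $u_1'$ belongs to a district. In Section~\ref{sec:compress} it will receive polylogarithmically many loops that represent the pendant child.

\subsection{The Recursion}

\begin{lemma}\label{lem:recursion}
Districts are cells of radius $\rho/B$, and outer pieces are cells of radius $2\rho$. A cell has $O(B^5)$ children that are not pendant. The depth $h$ of the recursion is bounded by a constant depending only on $\gamma$ and $c$, and the total number of edges in all cells is linear in the size of the input.
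\end{lemma}
\begin{proof}
\underline{Tameness:} A block that is neither pinned nor dissolved lies in one child with its inner edges unchanged. Its other edges are unchanged, lengthened, or replaced by stubs. In the last case the block meets $N$, so its scale is at most $r\le x$. The new loops respect the bound $K$.

\underline{Radius:} In a district, choose any root. Its diameter and edge lengths are $O(r\log^3 n)\le\rho/B$. In an outer piece, the roots are the inherited roots and the vertices $w_1$ of its fences. A path to a root of $X$ either stays in the piece or can be stopped at a fence, so all distances to roots and all edge lengths are at most $\rho+2x\le2\rho$. In the drawing, each new root is joined to $Q$ by its gate and each inherited root by its virtual edge. Since $Q$ is connected and disjoint from the piece, the roots lie on a common face.

\underline{Ports:} Lemma~\ref{lem:fence}(a) bounds the numbers of ports, roots and non-pendant outer pieces, and there are $O(B^4)$ districts. A stub has length at least $\rho/B^3$. The edge at an inherited port is unchanged, lengthened, or replaced by a stub, and radii at most double in each step. This gives (C2) and (C3).

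\underline{Depth:} A split multiplies the total number of edges by at most $7$, so at constant depth all cells have fewer than $n^2/2$ edges. Let $s$ count the non-leaf vertices of a cell. Passing to a district does not increase $s$. Passing to an outer piece reduces it to $O(s/B+B^5)\le s/\sqrt B$. So a branch has at most $4/\gamma$ outer steps.

Let $\lambda\le\rho$ be the minimum edge length in a cell. An outer step divides $\lambda$ by at most $n^3$, since $x/m\ge\rho/n^3$. If a district is not a base cell, then it contains an edge of $N$. Hence $r\ge\lambda$, and the step does not decrease $\lambda$. Each district step divides $\rho$ by $B$, so there are $O((c+1/\gamma)/\gamma)$ of them.
\end{proof}

\subsection{The Split Preserves Walks}

Let $E$ be a closed edge set of $X$, independent of the random choices in the split. A gap is \emph{broken} if its support meets $E$. The broken gaps divide the indices of each fence into \emph{runs}. Define $X^E$ from the network of Step 5 as follows.
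\begin{enumerate}
\item Delete the edges of $E$, and the stub at $u_j$ whenever $e_j\in E$.
\item Delete the fence edges of broken gaps.
\item Delete all chords at ends of edges of $E$, including the new loops.
\item Open gate $i$ whenever $i$ is the first index of a run and $e_i\notin E$.
\end{enumerate}
It has the same terminals and slots as $X\setminus E$.

\begin{lemma}\label{lem:split}
$X^E$ is an $O(\ln K/\ln B)$-emulator of $X\setminus E$, with an absolute constant.
\end{lemma}
\begin{proof}
\underline{Planarity:} For an unbroken gap, $e_j,W_j,e_{j+1}$ are consecutive on a face of $X$, avoid $E$, and pass no port. They pass no slot, and so remain consecutive in every context. The embedding of Step 5 therefore works in every context.

\underline{Soundness:} We may ignore visits to the leaves of closed gates. In a run starting at $i$, map all vertices $w_j$, and the middle vertex of gate $i$, to $u_i$. Map the fence edges and the gate to trivial walks. Map the moved end of $e_j$ to the walk from Lemma~\ref{lem:fence}(b) followed by the original end. That walk avoids $E$, and the added length $x$ pays for it.

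Every edge leaving the vertices $w_j$ of the run has a label that exceeds that of its image by $\pi_i$. These differences cancel along closed walks and along walks between terminals. Finally, a new loop that survives maps to its chord and route, which are present because $E$ is closed.

\underline{Completeness:} Take a walk in $X\setminus E$. Replace each chord of a dissolved block by its loop and its route, in the appropriate order. This preserves the label and adds at most twice the length of the chord.

Next consider a passage out of $u_j$ through a loose end, where $j$ is in a run starting at $i$. Go to $u_i$ by Lemma~\ref{lem:fence}(b), pass through gate $i$, follow the fence to $w_j$, and take $e_j$. The label changes by $(\pi_i-\pi_j)-\pi_i+\pi_j=0$. The length grows by at most $5x$, plus at most $\ell(e_j)/K$ at a pinned block. Passages in the other direction are symmetric.

To bound the expected increase, we claim that every edge $e$ satisfies
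\begin{equation}\label{eq:loose}
\mathbb E\big[r\cdot\mathbf 1(e\text{ has a loose end})\big]=O(\ell(e)/\ln B).
\end{equation}
If $e$ has a loose end, then $r<\ell(e)$, or $r$ lies between the distances of its ends from $S$, or $e$ is an edge of $N$ between different districts. Each of the first two events confines $r$ to a fixed interval of length at most $\ell(e)$, and so contributes at most $\ell(e)/\ln B$. By Step 2, the third contributes $O(\ell(e)/\ln n)$. This proves~\eqref{eq:loose}, which we apply to the edges of the walk and of the routes of its chords.

It remains to bound the probability that a block of scale $\omega$ is dissolved. This requires $r\ge\omega$. The event $\omega\le r\le K^2\omega$ has probability at most $2\ln K/\ln B$. The inner edges have total length at most $K\omega$, so by~\eqref{eq:loose} the block is dissolved with $r>K^2\omega$ with probability $O(1/K)$. All error terms are $O(\ln K/\ln B)$.
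\end{proof}

\subsection{Compressing a Cell}\label{sec:compress}

We first show how to tabulate the walks of a small network.

\begin{lemma}\label{lem:table}
Let $H$ be a network and $\kappa\ge\val(H)$. Without knowing $\kappa$, one can compute in time $|H|^3\log^{O(1)}n$ a list of $O(\log^4n)$ pairs (length, label) of $u$-$v$ walks for all vertices $u,v$, with the following property. For every short $u$-$v$ walk $P$, some listed walk is no longer than $P$ and has a label differing from $a(P)$ by some $b$ with $\psi(b)=O(\kappa\,\ell(P)/\log n)$.
\end{lemma}
\begin{proof}
Put $\xi=1/\log^3n$, and fix a shortest $u$-$v$ walk $P_{uv}$ for each connected pair. For a $u$-$v$ walk $P$, let $t\in(-W/2,W/2]$ represent $a(P)-a(P_{uv})$. Classify $P$ by the sign of $t$ and, if $t\neq0$, by $\lfloor\log_{1+\xi}|t|\rfloor$. To \emph{thin} a list, keep a shortest walk in each class. When $P$ is discarded, the label of the walk kept in its place differs by some $b$ with
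\[
\psi(b)\le\xi|t|\le2\xi\psi(t)\le2\xi\kappa\big(\ell(P)+\ell(P_{uv})\big)\le4\xi\kappa\,\ell(P).
\]
Start from the thinned lists of walks with at most one item. For $\log^2n$ rounds, form all concatenations of two listed walks and thin again. By induction, after $k$ rounds every walk $P$ with at most $2^k$ items is represented with no increase in length and with label error at most $4(k+1)\xi\kappa\,\ell(P)$.
\end{proof}

We now define, recursively, a small network $H_X$ and a \emph{gadget} for every cell $X$. For a base cell, $H_X=X$. Otherwise, split $X$ and proceed in this order.
\begin{enumerate}
\item Process the pendant children. The gadget of each will consist of loops at its port. Add these loops to the corresponding leaf $u_1'$, as part of its district.
\item Process the remaining children.
\item Obtain $H_X$ from $X^\emptyset$ by discarding the pendant children and replacing the other children, with the added loops, by their gadgets.
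\end{enumerate}
Apply Lemma~\ref{lem:table} to $H_X$. The \emph{own archive} of $X$ consists of all listed closed walks.

If $X$ has no ports, its gadget is empty. If it has one port $p$, its gadget consists of the listed $p$-$p$ walks, as loops at $p$.

Otherwise, take the union of consistently chosen shortest paths in $X$ between all pairs of ports. Suppress the vertices of degree two, adding up lengths and labels. For $k$ ports, $O(k^4)$ edges remain~\cite{KNZ14}. Call their number $\sigma=O(B^{20})$, and put $\omega=\rho/B^{24}$. Add $\omega$ to the length of each of these edges. Rename each port $p$ as $p^\circ$, and attach $p$ to $p^\circ$ by an edge of length $\omega$ and label $0$. For every listed walk between ports $p$ and $q$, add a chord $p^\circ q^\circ$ with the same label and with $\sigma\omega$ added to the length. All vertices other than the ports form one block of scale $\omega$.

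\begin{lemma}\label{lem:gadget}
If $H_X$ is a $\theta$-emulator of $X$, then the gadget, with the own archive of $X$ added to the archive, is a $((1+\theta)(1+O(1/\log n))-1)$-emulator of $X$. The gadget is $B^{50}$-tame and has size $O(B^{20})$.
\end{lemma}
\begin{proof}
Every chord and every edge of the block stands for a walk in $X$ with the same label and no greater length, which gives soundness. The edges arise from $X$ by deletion, suppression and subdivision, which gives planarity.

For completeness, pass to $H_X$ and apply Lemma~\ref{lem:table}. A nontrivial walk between ports has length $\Omega(\rho/B^3)$ by (C2). So the added length $(\sigma+2)\omega=O(\rho/B^4)$ is an $O(1/B)$ fraction of it.

By (C1) and (C3), $X$ has diameter $O(B^5\rho)$. The block therefore has total length $O(B^{25}\rho)=O(B^{49}\omega)$. A listed $p$-$q$ walk has length at least $\dist_X(p,q)$, by soundness and because no chord of $X$ is shorter than its route. Hence the image of the chosen shortest $p$-$q$ path is a route for its chord.
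\end{proof}

In particular, every $H_X$ has size $B^{O(1)}$. The splits, the supports and the shortest paths take expected time $B^{O(1)}$ per edge. So the whole construction takes expected time $B^{O(1)}$ times the size of the input.

\section{Dynamic Sparsest Cut}

Section~\ref{sec:dual} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:cycle}. Section~\ref{sec:dyn} maintains one emulator under removals, and Section~\ref{sec:hier} stacks these emulators.

\subsection{Maintaining the Labeled Dual}\label{sec:dual}

We use the standard representation of a dynamic dual in which each dual vertex is replaced by a cycle~\cite{INSW11,FGMPP26}. Create a node for each side of each edge of $G$. Join the nodes around each face of $G$ into a \emph{ring} of edges of length $1$. Join the two nodes of an edge $e$ by a \emph{crossing edge} of length $1+\Lambda\capa(e)$, where $\Lambda=n^{c+3}$. The resulting plane graph $D$ is cubic and has at most $9n$ edges. Its faces are the rings and one face for each vertex of $G$.

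Choose labels in $\Z_W$ so that the boundary of each ring has label $0$ and the boundary of the face of $v$ has label $w(v)$, with all faces oriented consistently. These values sum to $0$ in $\Z_W$. So the labels can be found by eliminating the leaves of a spanning tree of the dual of $D$.

\begin{lemma}\label{lem:dual}
Let $\mathrm{OPT}=\min_{\emptyset\neq S\subsetneq V}\capa(S)/\psi(w(S))$. Then
\[
\mathrm{OPT}\le\frac1{\Lambda\val(D)}\le\mathrm{OPT}+\frac{18n}{\Lambda}.
\]
An update to $G$ causes $O(1)$ updates to $D$, which can be computed in $O(\log n)$ time.
\end{lemma}
\begin{proof}
A simple cycle of $D$ that encloses the faces of a vertex set $S$ has label $\pm w(S)$. It contains the crossing edges of all edges leaving $S$, so its length is at least $\Lambda\capa(S)$. This gives the first inequality.

Conversely, the boundary of the union of the faces of $S$ is a union of closed walks of total label $w(S)$ and total length at most $\Lambda\capa(S)+9n$. By subadditivity, $\val(D)\ge\psi(w(S))/(\Lambda\capa(S)+9n)$. Since $\psi(w(S))\ge1/2$, the second inequality follows.

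Inserting or deleting an edge $uv$ splits a ring or merges two rings, and changes $O(1)$ edges of $D$. The affected faces are these rings and the faces of $u$ and $v$, and they are connected to each other across the new edges. All other faces keep their labels. We can therefore solve for the new labels along a spanning tree of the affected faces, given the sum of the surviving labels on each. For $u$ and $v$, subtract the removed labels from the weight. For the rings, keep their edges in balanced search trees with subtree sums. A capacity change alters one length.
\end{proof}

The two choices of $\psi$ give $\mathrm{OPT}=q(G)$ and $\mathrm{OPT}=W s(G)$. A nonzero $\mathrm{OPT}$ is at least $1/W$, whereas $18n/\Lambda=o(1/W)$. Given a lower estimate $\tilde\kappa$ of $\val(D)$, we report $1/(\Lambda\tilde\kappa)$ for $\mathrm{OPT}$, or $0$ if that number is below $1/W$. Thus Theorem~\ref{thm:cycle} implies Theorem~\ref{thm:main}.

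\subsection{The Dynamic Emulator}\label{sec:dyn}

\begin{theorem}\label{thm:dyn}
For all constants $0<\gamma\le1/100$, $c$ and $\theta>0$, there is a constant $\gamma'>0$ such that the following holds. Let $X$ be an input as in Section~\ref{sec:static}, and let $E$ be a growing closed edge set, chosen independently of the data structure. After expected preprocessing time $|X|B^{O(1)}$, one can maintain a $\theta$-emulator $F$ of $X\setminus E$ and the best ratio in its archive, with these guarantees.
\begin{itemize}
\item \underline{Recourse:} $F$ is empty when $E=\emptyset$. Adding an edge to $E$ and closing the set takes $B^{O(1)}$ time and makes $B^{O(1)}$ changes to $F$.
\item \underline{Structure:} $F$ is $B^{50}$-tame, and its edges have length at most $n^{c+3}$. The ends of edges of $E$ are trivial blocks without loops.
\end{itemize}
\end{theorem}

\begin{proof}
We define an emulator $F(X,E)$ for every cell $X$ and closed set $E$, and take the union over the components of the input. Call the cell \emph{expanded} if $E\ne\emptyset$. An unexpanded cell is represented by its gadget, and an expanded base cell by $X\setminus E$.

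For any other cell $X$ and each child $Y$, let $E_Y$ be the smallest closed set that contains the following edges, as far as they belong to $Y$:
\begin{enumerate}[label=(\alph*)]
\item the edges deleted in $X^E$;
\item the two stubs of gate $j+1$, for every broken gap $j$;
\item the stub to $u_1'$ for every expanded pendant child.
\end{enumerate}
These sets only grow with $E$. Starting from $X^E$, make two rounds of replacements.
\begin{enumerate}
\item Replace each unexpanded pendant child by its gadget, that is, by the loops at $u_1'$.
\item For every remaining child $Y$, replace $Y\setminus E_Y$ by $F(Y,E_Y)$.
\end{enumerate}
Items that are present after the first round but lie in no $Y\setminus E_Y$ are kept as they are. The result is $F(X,E)$. Its archive is the union of the own archives of all unexpanded descendants. For $E=\emptyset$, the same two rounds produce $H_X$.

\underline{Correctness:} An unexpanded pendant child is intact, and exactly the first gate of its fence is open. So the first round is an application of Lemma~\ref{lem:compose}.

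For the second round, we check that $Y\setminus E_Y$ is a subnetwork of the current network. No deleted edge belongs to it, by (a). Every end of an edge of $E$ that lies in $Y$ is an end of an edge listed in (a), so no deleted chord belongs to it. By (c), neither do the loops of an expanded pendant child. Moreover, $Y\setminus E_Y$ meets everything else only in its terminals and slots. Indeed, a leaf at an open gate is a port or is the end of a stub in (b) or (c), unless its pendant child has already been replaced. The terminals and slots of $X$ that lie in $Y$ are inherited ports or come from (a).

The network $Y$ and the set $E_Y$ do not depend on the random choices made inside $Y$. Let $\theta_k$ bound the error for cells of height at most $k$. Lemmas~\ref{lem:compose}, \ref{lem:split} and~\ref{lem:gadget} give $\theta_0=O(1/\log n)$ and
\[
1+\theta_k\le\big(1+O(\gamma'/\gamma)\big)\,(1+\theta_{k-1})^2\,\big(1+O(1/\log n)\big).
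\]
The depth $h$ does not depend on $\gamma'$. So $\theta_h\le\theta$ when $\gamma'$ is small enough.

\underline{Recourse:} One new edge of $E$ breaks $O(\log n)$ gaps, by Lemma~\ref{lem:fence}(c). It therefore adds $O(K\log n)$ edges to the closed sets $E_Y$ in total. Each addition changes $B^{O(1)}$ items at this level. This includes replacing the gadget of a newly expanded cell $Y$ by $H_Y$, and putting back the loops and edges that are now kept as they are. Over all $h$ levels, the cost is $(K\log n)^{O(h)}B^{O(1)}$, which is $B^{O(1)}$ for small $\gamma'$. We keep the best ratio of each own archive in a heap, and delete it when the cell is expanded.

\underline{Structure:} The nontrivial blocks of $F$ are of three kinds. Gadget blocks are covered by Lemma~\ref{lem:gadget}. A surviving pinned block of scale $\omega$ is attached only by its stubs, so it satisfies Definition~\ref{def:tame} with scale $\omega/K$ and parameter $K^2$. Any other block is a block of some cell $Y$ that appears with all its edges and chords as in $Y$. Either $Y$ is an expanded base cell, or closedness has put all these edges into $E_Y$ and the parent has kept them.

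In each case the neighbors of the block are trivial blocks. Loops at a vertex are kept at only one level, so a trivial block has $O(K)$ of them. An end of an edge of $E$ loses its chords and its nontrivial block, and it is a terminal in every descendant containing it. Finally, all radii are $O(n^{c+2})$, so all edge lengths are $O(B^5n^{c+2})\le n^{c+3}$.
\end{proof}

\subsection{The Emulator Hierarchy: Proof of Theorem~\ref{thm:cycle}}\label{sec:hier}

Put $L=\lceil1/\delta\rceil+1$ and $\theta=\eps/(20L^2)$. Let $c_1=\max\{c,4\}$ and $c_{i+1}=c_i+4$. We fix a small constant $\gamma_L$ below. For $i=L,\dots,1$, let $\gamma_i'\le\gamma_i$ be given by Theorem~\ref{thm:dyn} for $\gamma_i,c_i,\theta$, and put $\gamma_{i-1}=\gamma_i'/51$. Write $B_i=n^{\gamma_i}$.

We maintain networks $G_1,\dots,G_{L+1}$, where $G_i$ is $n^{\gamma_i'}$-tame. The network $G_1$ is the input graph, with trivial blocks.

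\paragraph{One Level.}
Level $i$ applies Theorem~\ref{thm:dyn} to a snapshot $X$ of $G_i$. An isolated vertex of the snapshot receives a dummy leaf, which changes no value and is discarded when the vertex is first touched. A vertex is \emph{touched} when an item at it, or its block, changes. We then add all its edges in $X$ to $E$ and close the set.

The current $G_i$ consists of $X\setminus E$ and a remainder $R$. Edges of $R$ meet $X\setminus E$ either at touched vertices, which have no edges left, or in their old positions. So $G_i$ is a context of $X\setminus E$. Let $G_{i+1}$ be $F\cup R$, with $n^{-4}$ added to the length of each edge and $B_i^{50}n^{-4}$ to the length of each chord.

This network is plane by (E3). Every nontrivial block of $G_i$ either is a block of $X$ without terminals, or has all its edges and chords in $R$. So $F\cup R$ is $O(B_i^{50})$-tame. A route has fewer than $B_i^{50}$ edges, so $G_{i+1}$ is $B_i^{51}$-tame after we add $n^{-4}$ to each scale. Its edge lengths lie in $[n^{-c_{i+1}},n^{c_{i+1}}]$, as the next level requires.

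\paragraph{Handling the Updates.}
Each update is passed through the levels as a batch of changes. Put $t_i=n^{1-i\delta}$. If a batch raises the number of changes to $G_i$ since its snapshot above $t_i$, we take a new snapshot and rebuild level $i$ with fresh randomness. This makes $G_{i+1}$ empty, and we reset all higher levels. Since $t_L<1$, the network $G_{L+1}$ is empty after every update.

\paragraph{Answering the Queries.}
We return the best ratio in the archives of all levels.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
\underline{Approximation:} By soundness, the answer never exceeds $\val(G_1)$. Soundness also shows that every closed walk with nonzero label, at any level, has length at least $1$.

Fix a time and condition on the random choices of levels below $i$. They determine the updates and the rebuilding times of level $i$. Suppose $\kappa=\val(G_i)>0$, and let $C$ be an optimal simple cycle. By Lemma~\ref{lem:compose} and Markov's inequality, with probability at least $1-1/(2L)$ it has a counterpart of defect at most $2L\theta\,\ell(C)$ in $F\cup R$ or in the archive. The counterpart has ratio at least
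\[
\kappa\,\frac{1-2L\theta}{1+2L\theta}\ge(1-4L\theta)\,\kappa .
\]
An optimal simple cycle of $F\cup R$ has at most $n^2$ items and length at least $1$. So the added lengths change the value by a factor of at least $1-1/n$.

Thus $G_{i+1}$ or the archive of level $i$ achieves ratio $(1-4L\theta-1/n)\val(G_i)$. Since $G_{L+1}$ is empty, with probability at least $1/2$ some archive achieves $(1-\eps)\val(G_1)$. We run $O(\log n)$ independent copies and store the largest answer after each update.

\underline{Running Time:} Let $B=B_L$. There is an absolute constant $M$ such that, at every level, a change costs $B^M$ time and causes at most $B^M$ changes at the next level, and preprocessing costs $B^M$ per item in expectation. Hence $|G_i|=O(t_{i-1}B^M)$, where $t_0=n$.

One update causes $O(B^{M(i-1)})$ changes to $G_i$, apart from resets. So level $i$ is rebuilt only after $\Omega(t_i/B^{M(i-1)})$ updates, at expected cost $O(t_{i-1}B^{2M})$. The amortized time per copy is therefore $O(n^\delta B^{M(L+1)})$.

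Choose $\gamma_L=\min\{1/100,\ \delta/(M(L+1)),\ 1/(4M)\}$. Then all $G_i$ have size at most $n^{3/2}$, the update time is $O(n^{2\delta}\log n)$, and the preprocessing time is $O(n^{1+\delta}\log n)$. Replacing $\delta$ by $\delta/3$ completes the proof.
\end{proof}

\end{document}
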